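\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{dsfont}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\1{\mathds{1}}
\def\eps{\varepsilon}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\secref}[1]{Section~\ref{#1}}

\begin{document}

\title[Spectral polytopes and Hadwiger functionals]
{Spectral polytopes and Hadwiger functionals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


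\begin{abstract}
Let $A \subset \R^d$ be a polytope, possibly non-convex or disconnected,
such that $L^2(A)$ has an orthogonal basis of exponentials. Lev and Liu
proved that all the Hadwiger functionals of $A$ vanish, and hence that
$A$ is equidecomposable by translations to a cube. Their proof rests on
a multi-scale asymptotic analysis of the Fourier transform of the
indicator function of $A$. We give a short proof in which no such
analysis is needed. The zeros of this Fourier transform, together with
the origin, have a simple pigeonhole property, and we show by
compactness that the property passes from the faces of each dimension
to those of the next lower one.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
A bounded, measurable set $A \subset \R^d$ of positive measure is called
\emph{spectral} if, for some $\Lam \subset \R^d$, the functions
\[
e_\lam(x) = e^{2\pi i \dotprod{\lam}{x}}, \quad \lam \in \Lam,
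\]
form an orthogonal basis of $L^2(A)$. We denote this system by
$E(\Lam)$, and refer to $\Lam$ as a \emph{spectrum} of $A$.

Fuglede \cite{Fug74} conjectured that the spectral sets are exactly
those which tile $\R^d$ by translations. This is false in general
\cite{Tao04}, though true for convex bodies \cite{LM22}. One is thus led
to ask which geometric properties of tiles are shared by all spectral
sets.

\subsection{}
This paper concerns one such property. By a \emph{polytope} in $\R^d$ we
mean a finite union of $d$-dimensional simplices whose interiors are
disjoint; neither convexity nor connectedness is assumed. Two polytopes
are \emph{equidecomposable by translations} if one of them can be cut
into finitely many polytopes, suitable translates of which partition the
other up to measure zero.

M\"urner \cite{Mur75} showed that a polytope which tiles by translations
is equidecomposable in this sense to a cube (see also \cite{LM95}). Lev
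and Liu obtained the spectral counterpart:

\begin{thm}[\cite{LL21}]
\label{thmCube}
Every spectral polytope in $\R^d$ is equidecomposable by translations to
a cube of equal volume.
\end{thm}

They derived it from a theorem about the faces of a spectral polytope,
which we state next.

\subsection{}
Let $1 \leq r \leq d-1$. An \emph{$r$-flag} $\Phi$ consists of linear
subspaces
\[
V_r \subset V_{r+1} \subset \cdots \subset V_d = \R^d,
\quad \dim V_k = k,
\]
together with a unit vector $u_k \in V_k$ orthogonal to $V_{k-1}$, for
each $r < k \leq d$. (In the terminology of \cite{LL21}, $u_k$ points
into the negative half-space of $V_k$.)

Given a convex polytope $P \subset \R^d$, consider the chains
$F_r \subset F_{r+1} \subset \cdots \subset F_d = P$ of faces of $P$ in
which each $F_j$ is \emph{parallel} to $V_j$, meaning that its affine
hull is a translate of $V_j$. In such a chain, the outward unit normal
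to $F_{j+1}$ along $F_j$, taken within $V_{j+1}$, equals
$\eps_j u_{j+1}$ for some sign $\eps_j = \pm 1$. Summing over all the
chains, we put
\begin{equation}
\label{eqHad}
H_\Phi(P) = \sum \eps_r \eps_{r+1} \cdots \eps_{d-1} \Vol_r(F_r),
\end{equation}
where $\Vol_r$ is the $r$-dimensional volume and an empty sum is zero.
This is the \emph{Hadwiger functional} of the flag $\Phi$. It is
classical that $H_\Phi$ extends to an additive function on all polytopes
\cite{Had52, Had57}. Thus if $A$ is the union of simplices
$S_1, \dots, S_m$ with disjoint interiors, then
\begin{equation}
\label{eqAdd}
H_\Phi(A) = H_\Phi(S_1) + \cdots + H_\Phi(S_m).
\end{equation}
The same value results from applying \eqref{eqHad} to the faces of $A$
itself, as is done in \cite{LL21}. The main theorem of that paper reads:

\begin{thm}[\cite{LL21}]
\label{thmMain}
If $A$ is a spectral polytope in $\R^d$, then $H_\Phi(A) = 0$ for all
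$1 \leq r \leq d-1$ and all $r$-flags $\Phi$.
\end{thm}

Our purpose is to give a short, self-contained proof of this theorem.

\subsection{}
The case $r = d-1$ is due to Kolountzakis and Papadimitrakis
\cite{KP02}. They observed that far out along a line, the Fourier
transform $\ft{\1}_A$ is governed by the facets perpendicular to that
line, and that the contribution of these facets is almost periodic.
Greenfeld and Lev \cite[Section 4]{GL17} carried the argument one
dimension further for convex polytopes.

The general case was obtained in \cite{LL21} from an approximation to
$\ft{\1}_A$ in a region where $d-r$ of the coordinates have successively
larger orders of magnitude. This requires following the error terms
through the faces of all the intermediate dimensions, including faces
not parallel to the flag. If $H_\Phi(A) \neq 0$, the approximation is
then used to build a zero-free set for $\ft{\1}_A$ that is incompatible
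with spectrality. The later extension of the theorem to weak tilings by
Kolountzakis, Lev and Matolcsi \cite{KLM23} takes this zero-free set from
\cite{LL21}, while their more direct argument in \cite{KLM25} is for
convex polytopes only.

We never compare $\ft{\1}_A$ with the contribution of the
$r$-dimensional faces. Instead we descend one dimension at a time, and
pass to a limit at each step, so that \emph{exact zeros} of one Fourier
transform give exact zeros of the next. Hence there are no errors to
carry along. What is carried along is the following property of a zero
set: among any $N$ points of $\R^d$, there are two whose difference lies
within distance $\delta$ of the set. At the top level, with the origin
added to the zeros, this is the pigeonhole principle. At the bottom
level we let the $N$ points coincide, and the theorem follows.

The new ingredient is the descent step, \lemref{lemDescent}. The flag
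measures, and the use of the divergence theorem to relate them, come
from \cite{LL19, LL21}. \lemref{lemLine} is a qualitative form of the
observation from \cite{KP02} mentioned above, and the use of almost
periods also goes back to that paper. The property of zero sets just
described is a finite, approximate version of the notion of a
$\Delta^*$-set from recurrence theory, see \cite[Chapter 9]{Fur81}.

\subsection{}
\thmref{thmCube} follows from \thmref{thmMain} just as in \cite{LL21}.
By the theorem of Jessen and Thorup \cite{JT78} and of Sah \cite{Sah79},
two polytopes in $\R^d$ of equal volume are equidecomposable by
translations if and only if $H_\Phi$ takes the same value on both, for
every $r$-flag $\Phi$ with $1 \leq r \leq d-1$. For a cube all these
values are zero, since opposite $r$-dimensional faces of each $F_{r+1}$
cancel in \eqref{eqHad}. This classical criterion plays no role in the
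proof of \thmref{thmMain}, to which we now turn.


\section{Preliminaries}

\subsection{Notation}
We write $\ft{\mu}(\xi) = \int \overline{e_\xi} \, d\mu$ for the Fourier
transform of a finite measure $\mu$ on $\R^d$, and likewise for
integrable functions. If $F$ is a $k$-dimensional simplex in $\R^d$,
then $\sigma_F$ stands for the $k$-dimensional volume measure on $F$.

\subsection{Spectra}
We recall two standard facts about a spectrum $\Lam$ of a polytope $A$.
First, the orthogonality of $E(\Lam)$ in $L^2(A)$ means that
\begin{equation}
\label{eqOrth}
\Lam - \Lam \subset \{\xi : \ft{\1}_A(\xi) = 0\} \cup \{0\}.
\end{equation}
As $\ft{\1}_A$ has no zeros near the origin, the distances between
distinct points of $\Lam$ are bounded below by a positive constant.

Second, $\Lam$ is \emph{relatively dense}, that is, for some $R$ every
point of $\R^d$ is within distance $R$ of $\Lam$. To see this, fix a
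nonzero smooth function $f$ supported in $A$. Parseval's identity for
$f e_x$ gives
\[
\sum_{\lam \in \Lam} |\ft{f}(\lam - x)|^2 = \Vol_d(A) \, \|f\|_2^2,
\quad x \in \R^d.
\]
Since $\ft{f}$ decays rapidly and $\Lam$ is separated, the sum of the
terms with $|\lam - x| > R$ tends to zero as $R \to \infty$, uniformly
in $x$. So for large $R$ these cannot be all the terms.

\subsection{Flag measures}
From now on we fix a polytope $A$, a decomposition of $A$ into simplices
$S_1, \dots, S_m$ with disjoint interiors, and an $r$-flag $\Phi$, where
$1 \leq r \leq d-1$. For $r \leq k \leq d$ define
\begin{equation}
\label{eqMu}
\mu_k = \sum \eps_k \eps_{k+1} \cdots \eps_{d-1} \, \sigma_{F_k},
\qquad
Z_k = \{\xi \in \R^d : \ft{\mu}_k(\xi) = 0\}.
\end{equation}
The sum is over all chains $F_k \subset \cdots \subset F_d$ in which
$F_d$ is one of $S_1, \dots, S_m$ and each $F_j$ is a face of $F_d$
parallel to $V_j$. The signs are as in \eqref{eqHad}, and for $k=d$
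their product is $1$. In the two extreme cases we have, by
\eqref{eqHad} and \eqref{eqAdd},
\begin{equation}
\label{eqEnds}
\ft{\mu}_d = \ft{\1}_A, \qquad \ft{\mu}_r(0) = H_\Phi(A).
\end{equation}


\section{Fourier transforms of flag measures along a line}

The following lemma is the only relation between the measures $\mu_k$
that we will need.

\begin{lem}
\label{lemLine}
Let $r < k \leq d$. Suppose that $\xi_n \in Z_k$ and
$\xi_n = s_n u_k + O(1)$, where $s_n \to +\infty$. Then
$\ft{\mu}_{k-1}(\xi_n) \to 0$.
\end{lem}

\begin{proof}
Let $F$ be a $k$-dimensional simplex parallel to $V_k$. The divergence
theorem on $F$, for the vector field $\overline{e_\xi} \, u_k$, gives
\[
-2\pi i \dotprod{\xi}{u_k} \, \ft{\sigma}_F(\xi)
= \sum_G \dotprod{n_G}{u_k} \, \ft{\sigma}_G(\xi),
\]
where $G$ runs over the facets of $F$ and $n_G \in V_k$ is the outward
unit normal along $G$. If $G$ is parallel to $V_{k-1}$, then
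$\dotprod{n_G}{u_k}$ is the sign $\eps_{k-1}$. Summing over the chains
in \eqref{eqMu}, with their signs, we therefore get
\begin{equation}
\label{eqDiv}
-2\pi i \dotprod{\xi}{u_k} \, \ft{\mu}_k(\xi)
= \ft{\mu}_{k-1}(\xi) + \sum_G c_G \, \ft{\sigma}_G(\xi).
\end{equation}
Here the sum is finite, the $c_G$ are constants, and each $G$ is
parallel to a $(k-1)$-dimensional subspace $W \subset V_k$ other than
$V_{k-1}$.

Consider one such $G$, and let $\pi_W$ be the orthogonal projection onto
$W$. Since $W \neq V_{k-1} = V_k \cap u_k^\perp$, we have
$\pi_W u_k \neq 0$, and so $|\pi_W \xi_n| \to \infty$. Up to a factor of
modulus one, $\ft{\sigma}_G(\xi_n)$ is the value at $\pi_W \xi_n$ of the
Fourier transform of an integrable function on $W$, namely the indicator
of a translate of $G$. Hence $\ft{\sigma}_G(\xi_n) \to 0$ by the
Riemann--Lebesgue lemma. The left hand side of \eqref{eqDiv} vanishes at
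$\xi_n$, so the assertion follows.
\end{proof}


\section{Unavoidable sets}

In this section we introduce the property on which the induction is
based, and prove two lemmas about it.

\begin{definition*}
Let $N \geq 2$ and $\delta > 0$. A set $Z \subset \R^d$ is
\emph{$(N,\delta)$-unavoidable} if for any $x_1, \dots, x_N \in \R^d$,
not necessarily distinct, there are indices $p < q$ and a vector $w$
such that
\[
x_q - x_p + w \in Z, \quad |w| \leq \delta.
\]
\end{definition*}

Clearly this property is retained when $Z$ is enlarged.

\subsection{}
The first lemma is a familiar pigeonhole argument.

\begin{lem}
\label{lemPigeon}
If $\Lam \subset \R^d$ is relatively dense, then for every $\delta > 0$
there is $N$ such that $\Lam - \Lam$ is $(N,\delta)$-unavoidable.
\end{lem}

\begin{proof}
Take a ball $B$ such that $x + B$ meets $\Lam$ for every $x$, and take
$N$ so large that $B$ can be covered by $N-1$ sets of diameter at most
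$\delta$. Given $x_1, \dots, x_N$, choose $y_j \in B$ with
$x_j + y_j \in \Lam$. There are $p<q$ such that $y_p$ and $y_q$ lie in
the same set of the cover, and then $w = y_q - y_p$ is as required.
\end{proof}

\subsection{}
The second lemma is the descent step. Note that the origin is added to
the zero set in the hypothesis, but not in the conclusion.

\begin{lem}
\label{lemDescent}
Let $r < k \leq d$. If $Z_k \cup \{0\}$ is $(N,\delta)$-unavoidable,
then so is $Z_{k-1}$.
\end{lem}

\begin{proof}
The measure $\mu_{k-1}$ is carried by finitely many faces orthogonal to
$u_k$, so $\dotprod{u_k}{x}$ takes only finitely many values on its
support. By Dirichlet's theorem on simultaneous approximation, there are
$t_n \to +\infty$ such that $\dist(t_n a, \Z) \to 0$ for each of these
values $a$. In other words,
\begin{equation}
\label{eqPhase}
e_{t_n u_k} \to 1 \quad \text{uniformly on the support of $\mu_{k-1}$.}
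\end{equation}

Let $x_1, \dots, x_N \in \R^d$ be given. For each $n$, apply the
hypothesis to the points
\[
x_j + j \, t_n u_k, \quad 1 \leq j \leq N.
\]
We obtain indices $p < q$ and a vector $w_n$, $|w_n| \leq \delta$, such
that
\[
\xi_n := x_q - x_p + w_n + (q-p) \, t_n u_k \in Z_k \cup \{0\}.
\]
After passing to a subsequence, $p$ and $q$ do not depend on $n$, and
$w_n$ converges to a vector $w$ with $|w| \leq \delta$. Put
$\xi = x_q - x_p + w$.

For large $n$ we have $\xi_n \neq 0$, hence $\xi_n \in Z_k$, and
\lemref{lemLine} gives $\ft{\mu}_{k-1}(\xi_n) \to 0$. On the other hand,
\eqref{eqPhase} shows that $e_{\xi_n} \to e_\xi$ uniformly on the
compact support of $\mu_{k-1}$, so that
$\ft{\mu}_{k-1}(\xi_n) \to \ft{\mu}_{k-1}(\xi)$. Therefore
$x_q - x_p + w \in Z_{k-1}$.
\end{proof}


\section{Proof of \thmref{thmMain}}
\label{secProof}

Let $\Lam$ be a relatively dense set such that $E(\Lam)$ is orthogonal
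in $L^2(A)$; any spectrum of $A$ is such a set. Fix $\delta > 0$. By
\eqref{eqOrth}, \eqref{eqEnds} and \lemref{lemPigeon}, the set
$Z_d \cup \{0\}$ is $(N,\delta)$-unavoidable for some $N$. Applying
\lemref{lemDescent} for $k = d, d-1, \dots, r+1$ in turn, we find that
$Z_r$ is $(N,\delta)$-unavoidable.

Now take $x_1 = \cdots = x_N = 0$ in the definition. It follows that
$\ft{\mu}_r$ has a zero $w$ with $|w| \leq \delta$. Since $\delta$ was
arbitrary and $\ft{\mu}_r$ is continuous, we conclude that
$H_\Phi(A) = \ft{\mu}_r(0) = 0$. \qed


\section{Remark}

The argument above assumes only that $\Lam$ is relatively dense and
$E(\Lam)$ is orthogonal, so it proves the more general
\cite[Theorem 7.1]{LL21} as well. One can also substitute other
arguments for \lemref{lemPigeon} and leave the rest unchanged. We give
two examples. The second recovers \cite[Theorem 1.3]{KLM23}, and with it
M\"urner's theorem on tilings. The idea of using a nonnegative test
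function in that case is taken from \cite{KLM23}.

\begin{thm}
Let $A \subset \R^d$ be a polytope satisfying one of the following
conditions:
\begin{enumerate}
\item[(i)] $E(\Lam)$ is orthogonal in $L^2(A)$ for some set $\Lam$ with
\[
D := \limsup_{\rho \to \infty} \, \sup_{x \in \R^d}
\frac{\#(\Lam \cap (x + B_\rho))}{\Vol_d(B_\rho)} > 0,
\]
where $B_\rho = \{x : |x| < \rho\}$;
\item[(ii)] $A$ weakly tiles its complement, that is,
$\1_A \ast \nu = \1_{\R^d \setminus A}$ a.e.\ for some positive, locally
finite measure $\nu$.
\end{enumerate}
Then the conclusions of Theorems \ref{thmCube} and \ref{thmMain} hold
for $A$.
\end{thm}

\begin{proof}
By \secref{secProof}, it is enough to show that for each small
$\delta > 0$, the closed, symmetric set $Z = Z_d \cup \{0\}$ is
$(N,\delta)$-unavoidable for some $N$. So suppose that
\begin{equation}
\label{eqAvoid}
\dist(x_q - x_p, Z) > \delta, \quad 1 \leq p, q \leq N, \; p \neq q.
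\end{equation}
We must bound $N$ independently of the points $x_1, \dots, x_N$.

(i) We may take $\delta$ smaller than all distances between distinct
points of $\Lam$. By \eqref{eqOrth} and \eqref{eqAvoid}, the balls
$\lam - x_j + B_{\delta/2}$, where $\lam \in \Lam$ and
$1 \leq j \leq N$, are then pairwise disjoint. Those with
$\lam \in x + B_\rho$ lie in a ball of radius $\rho + O(1)$. Comparing
volumes and letting $\rho \to \infty$ gives
$N D \Vol_d(B_{\delta/2}) \leq 1$.

(ii) Let $\gamma$ be the sum of $\nu$ and a unit mass at the origin, so
that $\1_A \ast \gamma = 1$ a.e. If $A$ contains a ball of radius
$2\rho$, this forces every ball of radius $\rho$ to have
$\gamma$-measure at most $1$. Hence $\gamma$ is a tempered distribution.
The product $\ft{\1}_A \cdot \ft{\gamma}$ is the unit mass at the
origin, so $\ft{\gamma}$ is supported in $Z$.

Fix a Schwartz function $\varphi \geq 0$ with $\varphi(0) = 1$ and with
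$\ft{\varphi}$ supported in $B_\delta$. The function
$\varphi \, \overline{e_\xi}$ is the Fourier transform of
$\ft{\varphi}(\xi - \cdot)$, and so its integral with respect to
$\gamma$ vanishes whenever $\dist(\xi, Z) > \delta$. Using the atom of
$\gamma$ at the origin, and then \eqref{eqAvoid}, we get
\[
N^2 \leq \int \varphi \, \Big| \sum_{j=1}^{N} e_{x_j} \Big|^2 d\gamma
= N \int \varphi \, d\gamma.
\]
Thus $N \leq \int \varphi \, d\gamma$.
\end{proof}


\end{document}
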